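# Two-phase homogenization of viscous ideal gases from a linear ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Burtea, Gonin-Joubert and Lagoutière proved that a fine one-dimensional mixture of two viscous, non-conducting ideal gases converges to a six-equation Baer–Nunziato system. We give a short, elementary proof of their full result, including global well-posedness for discontinuous data and the kinetic equation. Given the stress, the volume and energy of a particle solve a linear $2\times2$ ODE. The mixture and its limit then become two instances of one Lagrangian problem, whose solution depends continuously on the initial Young measure.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$, and let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=[0,T]\times\mathbb T$. A *state* $z=(c,\rho,\theta)$ consists of a colour, a density and a temperature. The coefficients $\mu,R,c_v$ are affine in $c$. They take positive values $\mu_+,R_+,c_{v+}$ at $c=1$ and $\mu_-,R_-,c_{v-}$ at $c=0$. Put
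$$p=R\rho\theta,\qquad e=c_v\theta,\qquad k=R/c_v,\qquad \mathcal Df=f_t+(uf)_x .$$
The mixture obeys
$$\mathcal D\rho=\mathcal D(\rho c)=0,\quad \mathcal D(\rho u)=\sigma_x,\quad \mathcal D\big(\rho e+\tfrac12\rho u^2\big)=(\sigma u)_x,\quad \sigma=\mu u_x-p. \tag{1}$$
An equation $\mathcal Df=g$ with initial value $f_0$ means that
$$\iint_\Omega \big(f(\varphi_t+u\varphi_x)+g\varphi\big)+\int_{\mathbb T}f_0\,\varphi(0,\cdot)=0 \tag{2}$$
for all smooth $\varphi$ vanishing at $t=T$.

Norms $\|\cdot\|_q$ are taken in space. A *Hoff solution* [1, Definition 3.2] is a solution of (1) with $c$ bounded, $C^{-1}\le\rho,\theta\le C$, and
$$\begin{aligned}&\sup_t\big(\|u\|_{H^1}^2+\|\sigma\|_2^2+t\|\sigma_x\|_2^2\big)\\&\quad+\int_0^T\big(\|u_t\|_2^2+\|\sigma_x\|_2^2+t\|\sigma_t+u\sigma_x\|_2^2+\|\sigma\|_\infty^2+\|u_x\|_\infty^2\big)\,dt\le C.\end{aligned} \tag{3}$$

Fix $M\ge1$ and let $K_0=[0,1]\times[M^{-1},M]^2$. Data $(z_0,u_0)$ are *admissible* if $z_0:\mathbb T\to K_0$ is measurable and $\|u_0\|_{H^1}\le M$.

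A *Young measure* is a measurable family $\nu^0=(\nu^0_y)_{y\in\mathbb T}$ of probability measures on $K_0$. Young measures converge when the measures $dy\,\nu^0_y$ converge weakly on $\mathbb T\times K_0$. By weak compactness and disintegration, every sequence has a convergent subsequence.

For a number $\sigma$ and a function $\beta(z)$, put
$$\omega=\frac{\sigma+p}{\mu},\qquad L_\sigma\beta=\omega\Big(\beta-\rho\,\partial_\rho\beta+\frac{\sigma}{c_v\rho}\,\partial_\theta\beta\Big). \tag{4}$$

**Theorem.**

**(A) Well-posedness.** *Admissible data have a unique Hoff solution. Its constant $C$ depends only on $M$, $T$ and the coefficients. In particular, all states lie in a fixed box $K=[0,1]\times[C^{-1},C]^2$.*

**(B) Homogenization.** *Let $(z^n,u^n)$ be the solutions with admissible data $(z^n_0,u^n_0)$. Suppose that $\delta_{z_0^n}\to\nu^0$ and that $u_0^n\rightharpoonup u_0$ in $H^1$. Then there are $u,\sigma$ satisfying (3), and probability measures $\nu_{t,x}$ on $K$ with $\nu_{0,x}=\nu^0_x$, such that along the whole sequence:*

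- *$u^n\to u$ uniformly and weakly in $H^1(\Omega)$;*
- *$\sigma^n\to\sigma$ in $L^2(0,T;C(\mathbb T))$;*
- *$\delta_{z^n}\to\nu$ weakly-$*$ in the dual of $L^1(\Omega;C(K))$, and for every $F\in C(\mathbb T\times K)$,*
$$\int_{\mathbb T} F(x,z^n(t,x))\,dx\to\int_{\mathbb T}\int_K F(x,z)\,\nu_{t,x}(dz)\,dx\quad\text{in }C([0,T]). \tag{5}$$

*Write $\overline\beta=\int\beta\,d\nu_{t,x}$. With the initial values given by $(\nu^0,u_0)$,*
$$u_x=\overline\omega,\qquad \mathcal D(\overline\rho u)=\sigma_x,\qquad \mathcal D\overline\beta=\overline{L_\sigma\beta}\quad\text{for all }\beta\in C^1(K). \tag{6}$$
*The last identity is the weak form of the kinetic equation*
$$\partial_t\nu+\partial_x(u\nu)-\omega\nu-\partial_\rho(\rho\omega\nu)+\partial_\theta\Big(\frac{\sigma\omega}{c_v\rho}\,\nu\Big)=0 .$$

**(C) Two phases.** *Suppose also that $\nu^0$ is carried by $\{c=0\}\cup\{c=1\}$. With $\chi_+=c$ and $\chi_-=1-c$, define*
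$$\alpha_\pm=\overline{\chi_\pm},\qquad \alpha_\pm\rho_\pm=\overline{\chi_\pm\rho},\qquad \alpha_\pm\rho_\pm\theta_\pm=\overline{\chi_\pm\rho\theta}, \tag{7}$$
*taking $\rho_\pm=\theta_\pm=1$ where $\alpha_\pm=0$. Let $e_\pm=c_{v\pm}\theta_\pm$ and $\sigma_\pm=\mu_\pm u_x-R_\pm\rho_\pm\theta_\pm$. Then*
$$\begin{gathered}\partial_t\alpha_\pm+u\,\partial_x\alpha_\pm=G_\pm,\qquad \mathcal D(\alpha_\pm\rho_\pm)=0,\qquad \mathcal D(\overline\rho u)=\sigma_x,\\ \mathcal D(\alpha_\pm\rho_\pm e_\pm)=\sigma G_\pm+\alpha_\pm\sigma u_x,\\ G_\pm=\frac{\alpha_+\alpha_-(\sigma_\mp-\sigma_\pm)}{\alpha_-\mu_++\alpha_+\mu_-},\qquad \sigma=\frac{\alpha_+\mu_-\sigma_++\alpha_-\mu_+\sigma_-}{\alpha_-\mu_++\alpha_+\mu_-}.\end{gathered} \tag{8}$$
*If $\nu^0=\alpha^0_+\delta_{(1,\rho^0_+,\theta^0_+)}+\alpha^0_-\delta_{(0,\rho^0_-,\theta^0_-)}$, then*
$$\nu=\alpha_+\delta_{(1,\rho_+,\theta_+)}+\alpha_-\delta_{(0,\rho_-,\theta_-)},$$
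*and $\chi_\pm(c^n)\,(1,\rho^n,\theta^n)\to\alpha_\pm(1,\rho_\pm,\theta_\pm)$ weakly-$*$ in $L^\infty(\Omega)$.*

In (8), $\partial_t\alpha+u\,\partial_x\alpha$ means $\mathcal D\alpha-\alpha u_x$. Since $T$ is arbitrary, the solutions are global.

In the arXiv numbering of [1], part (A) is Theorem 3.1, part (B) contains Theorems 3.2 and 3.3, and part (C) contains Theorem 3.4. Two points about Theorem 3.2 need comment.

First, it assumes only weak convergence of $z_0^n$, so it must be read up to a subsequence, to which (B) then applies. To see that extraction is needed, take $c_0=1$ and $u_0=0$. The datum $(\rho_0,\theta_0)=(2,2)$ and data alternating evenly between $(1,3)$ and $(3,1)$ are all stationary. They have the same weak limit but different stresses.

Second, its limit system consists of the first two equations in (6) and the moments (23) below. We correct two misprints there: $\rho\langle\nu,c_v\theta\rangle$ should be $\langle\nu,\rho c_v\theta\rangle$, and $cp/\mu$ in the last line should be $p/\mu$.

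### 1.2 Previous work and credit

The theorem is due to Bresch, Burtea, Gonin-Joubert and Lagoutière [1], who follow the Young-measure method of Bresch and Hillairet [2]. Gonin-Joubert has since given a semi-discrete treatment [3] and a new stability proof for constant viscosity [4]. His heat-conducting analogue [5] identifies the Young measure by the method of [1, 2]. I know of no short proof of the full theorem. The comparison below is with the arXiv text of [1]; I know its journal version and [3] only from their abstracts.

Several ideas used here are borrowed.

- Lagrangian homogenization with an extra microscopic variable goes back to Bakhvalov and Eglit. It was developed by Serre [6], E [7], and Amosov and Zlotnik [8]. See [9] for the history and for recent error bounds with heat conduction.
- Space discretization for rough data and time-weighted estimates are Hoff's methods; see [10].
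- The bound on the time integral of the stress goes back to Kazhikhov and Shelukhin [11].
- The stress equation without conduction was exploited by Li [12]. Testing it with $\sigma^+$ is an idea of [1], as is the use of a Lagrangian energy estimate for uniqueness in this problem.

No result of these papers is assumed.

### 1.3 What is new

The contribution is the proof. We take the stress as the main unknown, recover the state from a linear ODE, and allow Young measures as data from the start. This removes the longest parts of [1].

| Task | In [1] | Here |
|---|---|---|
| Existence | Li's smooth theory, then a five-step strong compactness theorem using renormalized equations | An ODE, then the same limit passage as for homogenization |
| Kinetic equation | Weak limits of renormalized equations | The chain rule |
| Two Dirac masses persist | A uniqueness theorem for measure solutions of a non-Lipschitz transport equation, and a fixed-point construction of a two-Dirac solution | The explicit formula (22): two points are mapped to two points |

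The proof also gives three small additions. The stress converges in $L^2_tC_x$. The limit is determined by $(\nu^0,u_0)$. System (8) holds even when density and temperature oscillate arbitrarily inside each phase.

We use only basic ODE theory, Grönwall's lemma, Arzelà–Ascoli, weak compactness, bi-Lipschitz changes of variables, and the inequality
$$\|f\|_\infty^2\le\|f\|_2^2+2\|f\|_2\|f'\|_2,\qquad f\in H^1(\mathbb T). \tag{9}$$
Unless stated otherwise, $C$ depends only on $M$, $T$ and the coefficients.

## 2. One particle

Follow a particle with initial state $\zeta=(c,\varrho,\vartheta)\in K_0$ that feels a stress $S(t)$. Let $J$ be its volume and $Q$ its internal energy, both per unit initial volume. Then $u_x=J_t/J$ and $p=kQ/J$. This suggests the system
$$\mu J_t=SJ+kQ,\qquad Q_t=SJ_t,\qquad J(0)=1,\quad Q(0)=c_v\varrho\vartheta, \tag{10}$$
with coefficients evaluated at $c$. It is linear in $(J,Q)$.

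**Lemma 1.** *For $S\in L^2(0,T)$, system (10) has a unique solution on $[0,T]$, and it is continuous in $(t,\zeta,S)$. Moreover:*

1. *$Q>0$ and $J\ge\exp\big(\mu^{-1}\int_0^tS\big)$.*
2. *If $\|S\|_{L^2}\le A$, then $C_A^{-1}\le J,Q\le C_A$.*
3. *If also $\|S^*\|_{L^2}\le A$, then $|J-J^*|(t)+|Q-Q^*|(t)\le C_A\|S-S^*\|_{L^2(0,t)}$.*

*Proof.* The vector $W=(J,Q)$ solves $W_t=B(S)W$, where
$$B(S)=\frac1\mu\begin{pmatrix}S&k\\S^2&kS\end{pmatrix}.$$
We have $|B(S)|\le C(1+S^2)$ and $|B(S)-B(S^*)|\le C(1+|S|+|S^*|)\,|S-S^*|$. Linear ODE theory, Grönwall and Cauchy–Schwarz give existence, uniqueness, continuity, the upper bounds in item 2, and item 3.

As long as $J>0$, we have $(QJ^k)_t=\mu J^{k-1}J_t^2\ge0$. Hence $Q\ge Q(0)J^{-k}>0$ and $\mu J_t\ge SJ$. This gives the bound in item 1, which in turn prevents $J$ from vanishing. The lower bounds in item 2 follow. ∎

The state of the particle is
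$$Z=\Big(c,\ \frac{\varrho}{J},\ \frac{Q}{c_v\varrho}\Big). \tag{11}$$
Since $p(Z)=kQ/J$, system (10) says that $J_t=J\omega$ and $Z_t=\omega\,(0,-\rho,S/(c_v\rho))$, evaluated at $(\sigma,z)=(S,Z)$. By the chain rule, for $\beta\in C^1$,
$$J_t=J\,\omega(S,Z),\qquad \big(J\beta(Z)\big)_t=J\,(L_S\beta)(Z). \tag{12}$$

## 3. The Lagrangian problem

In this section a *datum* is any Young measure $\nu^0$, together with $u_0$ such that $\|u_0\|_{H^1}\le M$. Write
$$\lambda=dy\,\nu^0_y(d\zeta),\qquad \langle f\rangle=\int_{K_0}f\,\nu^0_y(d\zeta),\qquad r(y)=\langle\varrho\rangle\in[M^{-1},M].$$
Given a stress field $S(t,y)$, define $J,Q,Z$ as functions of $(t,y,\zeta)$ by applying Section 2 to $S(\cdot,y)$. By Lemma 1, they are continuous when $S\in L^2(0,T;C(\mathbb T))$.

We seek $U\in H^1(\Omega)\cap C(\Omega)$ and $S\in L^2(0,T;H^1(\mathbb T))$ such that
$$rU_t=S_y,\qquad U_y=\langle J_t\rangle,\qquad U(0,\cdot)=u_0. \tag{13}$$

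**Proposition 2.** *For every datum, (13) has a unique solution. It satisfies $C^{-1}\le J,Q\le C$ and*
$$\sup_t\big(\|U\|_{H^1}^2+\|S\|_2^2+t\|S_y\|_2^2\big)+\int_0^T\big(\|U_t\|_2^2+\|S_y\|_2^2+t\|S_t\|_2^2\big)\,dt\le C. \tag{14}$$
*If a sequence of data satisfies $\lambda^n\rightharpoonup\lambda$ and $u_0^n\rightharpoonup u_0$ in $H^1$, then*
$$\sup_\Omega|U^n-U|+\int_0^T\sup_y|S^n-S|^2\,dt\to0, \tag{15}$$
*and $(J^n,Z^n)\to(J,Z)$ uniformly on $\Omega\times K_0$.*

### 3.1 Uniqueness

Let $(U,S)$ and $(U^*,S^*)$ solve (13), and let $\delta$ denote differences. In this subsection constants may depend on the two solutions. By (13) and (10),
$$\frac12\frac d{dt}\int_{\mathbb T} r\,(\delta U)^2=-\int_{\mathbb T}\delta S\,\langle\delta J_t\rangle,\qquad \mu\,\delta J_t=J\,\delta S+S^*\delta J+k\,\delta Q .$$
Lemma 1 bounds $J$ from below, and bounds $|\delta J|^2+|\delta Q|^2$ by $C\int_0^t(\delta S)^2$. Young's inequality therefore gives, for some $\eta>0$,
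$$\frac d{dt}\Big(\int_{\mathbb T} r\,(\delta U)^2+\eta\int_0^t\|\delta S\|_2^2\Big)\le C\big(1+\|S^*\|_\infty^2\big)\int_0^t\|\delta S\|_2^2 .$$
The coefficient on the right is integrable in time. By Grönwall, $\delta U=\delta S=0$.

### 3.2 Passing to the limit

**Lemma 3.** *A sequence $(U^n,S^n)$ satisfying (14) has a subsequence that converges in the sense of (15). The limit satisfies (14), with $U$ continuous.*

*Proof.* Suppose $f$ is bounded in $L^\infty_tH^1_y$ and $f_t$ is bounded in $L^2_{t,y}$. Then $f$ is bounded and $\frac12$-Hölder in $y$, and $\|f(t)-f(s)\|_2\le C|t-s|^{1/2}$. By (9), $f$ is $\frac14$-Hölder in $t$.

Arzelà–Ascoli thus applies to $U^n$ on $\Omega$, and to $S^n$ on $[\tau,T]\times\mathbb T$ for each $\tau>0$. Take a diagonal subsequence. By (9), $\|S^n(t)\|_\infty^2\le Ct^{-1/2}$, so dominated convergence gives (15). The bounds persist by weak lower semicontinuity. ∎

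The two equations in (13) are equivalent to their integrals over all rectangles $[0,t]\times[a,b]$:
$$\begin{aligned}\int_{[a,b]\times K_0}\varrho\,\big(U(t)-U(0)\big)\,d\lambda&=\int_0^t\big(S(s,b)-S(s,a)\big)\,ds,\\ \int_{[a,b]\times K_0}\big(J(t)-1\big)\,d\lambda&=\int_0^t\big(U(s,b)-U(s,a)\big)\,ds.\end{aligned} \tag{16}$$

These identities pass to the limit whenever $\lambda^n\rightharpoonup\lambda$ and (15) holds with a limit as in Lemma 3. Indeed, Lemma 1 gives $(J^n,Z^n)\to(J,Z)$ uniformly. So the integrands on the left converge uniformly to continuous functions, and the boundary of $[a,b]\times K_0$ is $\lambda$-null. The right sides converge by (15).

The continuity statement in Proposition 2 now follows once existence with (14) is known. Every subsequence has a further subsequence converging to a solution for the limit datum, and that solution is unique.

### 3.3 Existence

Let $h=1/N$, $y_j=jh$ and $I_j=[y_j,y_{j+1})$, for $j\in\mathbb Z/N\mathbb Z$. Move the mass of each cell onto a piston at its right end. The piston at $y_j$ has mass
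$$m_j=\int_{I_{j-1}}r\,dy\in[h/M,\,Mh].$$
The gas between two pistons is now massless, so its stress is uniform. We therefore seek step functions, $S=S_j(t)$ on $I_j$ and $U=U_j(t)$ on $(y_{j-1},y_j]$, such that
$$m_j\dot U_j=S_j-S_{j-1},\qquad U_{j+1}-U_j=\int_{I_j}\langle J_t\rangle\,dy,\qquad U_j(0)=u_0(y_j). \tag{17}$$
The Young measure is not approximated. By (10), the second equation is equivalent to
$$S_j=\frac{U_{j+1}-U_j-\int_{I_j}\langle kQ/\mu\rangle\,dy}{\int_{I_j}\langle J/\mu\rangle\,dy}. \tag{18}$$

On $I_j$, the pair $(J,Q)=(J_j,Q_j)$ depends only on $(t,\zeta)$. Substitute (18) into (10) and into the first equation of (17). This gives an autonomous ODE for $(U_j,J_j,Q_j)_j$ in the Banach space $(\mathbb R\times C(K_0)^2)^N$. Its vector field is smooth on the open set where all $J_j>0$, so it has a local solution.

We estimate this solution on its interval of existence within $[0,T]$, uniformly in $h$. By Lemma 1, $J,Q>0$. By (18) and Cauchy–Schwarz,
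$$\|S(0)\|_2\le C(1+\|u_0'\|_2)\le C .$$

Below, an integral sign without limits means $\int_{\mathbb T\times K_0}\cdots\,d\lambda$. For a step function $f$, let $\hat f$ be the piecewise affine function with $\hat f(y_j)=f_j$. Then
$$\|\hat f\|_2\le\|f\|_2,\qquad \|\hat f\|_\infty=\|f\|_\infty,\qquad \sup|f-\hat f|\le h^{1/2}\|\hat f_y\|_2 .$$

**Step 1: identities.** Summing (17) gives $\int J_t=0$, so $\int J=1$. Energy is conserved:
$$\frac d{dt}\Big(\int Q+\frac12\sum m_jU_j^2\Big)=\sum\big(S_j(U_{j+1}-U_j)+U_j(S_j-S_{j-1})\big)=0 .$$
Hence $\int Q+\sum m_jU_j^2\le C$.

For $\psi$ equal to $\psi_j$ on $I_j$, put
$$\Gamma(S,\psi)=\sum_j\frac{(S_j-S_{j-1})(\psi_j-\psi_{j-1})}{m_j},\qquad \Gamma=\Gamma(S,S).$$
Thus $M^{-1}\|\hat S_y\|_2^2\le\Gamma\le M\|\hat S_y\|_2^2$. By (17),
$$\int\psi J_{tt}=\sum\psi_j(\dot U_{j+1}-\dot U_j)=-\Gamma(S,\psi).$$
By (10), $\mu J_{tt}=JS_t+(1+k)SJ_t$. Therefore
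$$\int\frac{JS_t+(1+k)SJ_t}{\mu}\,\psi+\Gamma(S,\psi)=0. \tag{19}$$
We shall take $\psi=S^+:=\max(S,0)$, then $\psi=S$, then $\psi=S_t$. For the first two choices, (19) reads
$$\frac d{dt}\int\frac{J\psi^2}{2\mu}+\Gamma(S,\psi)=-\int\frac{k+\frac12}{\mu}\,J_t\,\psi^2 . \tag{20}$$

**Step 2: an $L^1$ bound.** Take $\psi=S^+$. Then $\Gamma(S,\psi)\ge0$, and (10) shows that $J_t>0$ wherever $S>0$. So (20) gives $\int J(S^+)^2\le C$, and hence $\int JS^+\le C$. Since $\int J_t=0$,
$$\int|J_t|=2\int(J_t)^+\le2\int\frac{JS^++kQ}{\mu}\le C. \tag{21}$$
It follows that $\int J|S|=\int|\mu J_t-kQ|\le C$.

**Step 3: a lower bound on $J$.** Let $\Phi=\int_0^tS\,ds$. By (17), $\Phi_j-\Phi_{j-1}=m_j(U_j-U_j(0))$. The energy bound and Cauchy–Schwarz then give $\max_y\Phi-\min_y\Phi\le C$. By Step 2,
$$\Big|\frac d{dt}\int J\Phi\Big|=\Big|\int JS+\int J_t\,\big(\Phi-\min_y\Phi\big)\Big|\le C .$$
So $\Phi$ has bounded oscillation, and bounded mean for the probability measure $J\lambda$. Thus $|\Phi|\le C$, and item 1 of Lemma 1 gives $J\ge C^{-1}$.

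**Step 4: the $L^2$ bound.** Take $\psi=S$ in (20). Use (21), then (9) for $\hat S$, Young's inequality and Step 3:
$$\frac d{dt}\int\frac{JS^2}{2\mu}+\Gamma\le C\|S\|_\infty^2\le\frac12\Gamma+C\int\frac{JS^2}{2\mu}.$$
By Grönwall,
$$\|S(t)\|_2^2+\int_0^t\big(\Gamma+\|S\|_\infty^2\big)\,ds\le C .$$
Item 2 of Lemma 1 now gives $C^{-1}\le J,Q\le C$, and (10) gives $\int J_t^2\le C$.

For fixed $h$, the vector field therefore stays bounded along the solution, and the $J_j$ stay away from zero. So the solution exists on all of $[0,T]$.

**Step 5: the weighted bound.** Take $\psi=S_t$ in (19). Since $\int J_t^2\le C$,
$$\int\frac{JS_t^2}{\mu}+\frac12\frac{d\Gamma}{dt}\le C\|S\|_\infty\|S_t\|_2 .$$
Absorb $\|S_t\|_2$ by Young's inequality, multiply by $t$ and integrate. By Step 4,
$$t\,\Gamma(t)+\int_0^ts\,\|S_t(s)\|_2^2\,ds\le C\int_0^t\big(\Gamma+\|S\|_\infty^2\big)\,ds\le C .$$

**Step 6: the limit.** By (17), $\|\hat U_y\|_2^2\le\int J_t^2$ and $\|U_t\|_2^2\le M\Gamma$. Together with Steps 1, 4 and 5, this shows that $(\hat U,\hat S)$ satisfies (14).

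Take $N=2^n$ and apply Lemma 3 to these interpolants. Since $\sup|f-\hat f|\le h^{1/2}\|\hat f_y\|_2$, the step functions converge to the same limit in the sense of (15).

Summing (17) over $j$ and integrating in time shows that the step functions satisfy (16) exactly when $a,b$ are grid points. By Section 3.2, the limit satisfies (16) for dyadic $a,b$, and then for all $a,b$ by continuity. The initial value and the bounds on $J,Q$ pass to the limit by uniform convergence. This proves Proposition 2. ∎

## 4. Proof of the theorem

### 4.1 Changing variables

Let $X:[0,T]\times\mathbb R\to\mathbb R$ be Lipschitz, with
$$X(0,y)=y,\qquad X(t,y+1)=X(t,y)+1,\qquad X_y\ge C^{-1},\qquad X_t=u(t,X).$$
Write $\tilde f(t,y)=f(t,X(t,y))$. The map $(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz bijection of $\Omega$, and of each time slice. It therefore preserves null sets, Lipschitz functions and $H^1$ functions, and the chain rule holds:
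$$(\tilde f)_y=X_y\,\widetilde{f_x},\qquad (\tilde f)_t=\widetilde{f_t+uf_x}.$$

**Lemma 4.** *Let $f,g\in L^1(\Omega)$ and $f_0\in L^1(\mathbb T)$. Then $\mathcal Df=g$ with initial value $f_0$ if and only if*
$$X_y\tilde f=f_0+\int_0^tX_y\tilde g\,ds\quad\text{a.e.}$$

*Proof.* By mollification, (2) holds for smooth $\varphi$ if and only if it holds for Lipschitz $\varphi$ vanishing at $t=T$. After the change of variables it reads
$$\iint_\Omega\big(X_y\tilde f\,(\tilde\varphi)_t+X_y\tilde g\,\tilde\varphi\big)+\int_{\mathbb T}f_0\,\tilde\varphi(0,\cdot)=0 .$$
Here $\tilde\varphi$ ranges over the same Lipschitz class, so this is the weak form of the stated identity. ∎

### 4.2 The Eulerian solution for any datum

Let $(U,S)$ be given by Proposition 2, and put $X=y+\int_0^tU\,ds$. By (16), $X_y=\langle J\rangle\in[C^{-1},C]$. Choose the box $K$ so that it contains all values of $Z$.

Define $u$ and $\sigma$ by $\tilde u=U$ and $\tilde\sigma=S$. Define probability measures $\nu_{t,x}$ on $K$ by
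$$\boxed{\ \int_K\beta\,d\nu_{t,X(t,y)}=\frac{\langle J\,\beta(Z)\rangle}{\langle J\rangle}(t,y)\ } \tag{22}$$
In words, each initial state is moved by the particle ODE and weighted by its present volume. At $t=0$ we recover $\nu^0$.

By (13) and (12), $\widetilde{u_x}=\langle J\omega(S,Z)\rangle/\langle J\rangle$. This says that $u_x=\overline\omega$. In particular $|u_x|\le C(1+|\sigma|)$. The bounds (3) then follow from (14), (9) and the chain rule.

The remaining equations follow from Lemma 4 and the table below. Its second column comes from (22) and (11), and its third from (12), (13) and (10).

| $f$ | $X_y\tilde f$ | Time derivative | $g=\mathcal Df$ |
|---|---|---|---|
| $\overline\beta$ | $\langle J\beta(Z)\rangle$ | $\langle J\,(L_S\beta)(Z)\rangle$ | $\overline{L_\sigma\beta}$ |
| $\overline\rho\,u$ | $rU$ | $S_y$ | $\sigma_x$ |
| $\overline{\rho e}+\frac12\overline\rho\,u^2$ | $\langle Q\rangle+\frac12rU^2$ | $(SU)_y$ | $(\sigma u)_x$ |

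Each $g$ is integrable by (3). This proves (6) and the total energy equation for every datum.

For any $C^1$ function $\chi(c)$, take $\beta=\chi$, $\chi\rho$ and $\chi\rho e$ in (6). By (4),
$$\mathcal D\overline\chi=\overline{\chi\omega},\qquad \mathcal D\,\overline{\chi\rho}=0,\qquad \mathcal D\,\overline{\chi\rho e}=\sigma\,\overline{\chi\omega}. \tag{23}$$

### 4.3 Proof of (A)

*Existence.* Take $\nu^0_y=\delta_{z_0(y)}$. By (22), $\nu_{t,x}=\delta_{z(t,x)}$, where $\tilde z(t,y)=Z(t,y,z_0(y))$. All bars in Section 4.2 can then be dropped. This gives (1) with the stated bounds.

*Uniqueness.* Take any Hoff solution with data $(z_0,u_0)$. Its velocity lies in $H^1(\Omega)$ and is continuous, as in the proof of Lemma 3. Since $u_x\in L^1_tL^\infty_x$, Grönwall's lemma shows that its flow $X$ has the properties in Section 4.1.

Put $U=\tilde u$, $S=\tilde\sigma$, $J^*=X_y$ and $Q^*=X_y\,\widetilde{\rho e}$. Then $J^*=1+\int_0^tU_y\,ds$. Lemma 4 turns (1) into
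$$J^*\tilde\rho=\rho_0,\qquad \tilde c=c_0,\qquad \rho_0U_t=S_y,\qquad \big(Q^*+\tfrac12\rho_0U^2\big)_t=(SU)_y,$$
with the prescribed initial values. The last two equations give $Q^*_t=SU_y=SJ^*_t$. Multiplying $\sigma=\mu u_x-p$ by $J^*$ gives $\mu J^*_t=SJ^*+kQ^*$.

So, for almost every $y$, the pair $(J^*,Q^*)$ is the solution of (10) with $\zeta=z_0(y)$. Hence $(U,S)$ solves (13) and is unique. It determines $X$, $J^*$ and $Q^*$, and therefore $u$ and $z$. ∎

### 4.4 Proof of (B)

Let $(u,\sigma,\nu)$ be built from $(\nu^0,u_0)$ as in Section 4.2. It satisfies (3) and (6), so only the convergence remains.

Proposition 2 gives (15) and the uniform convergence $(X^n,J^n,Z^n)\to(X,J,Z)$. Evaluating at $x=X^n(t,y)$, we get
$$\|\sigma^n-\sigma\|_\infty\le\|S^n-S\|_\infty+\|\sigma_x\|_2\,\|X^n-X\|_\infty^{1/2}.$$
Thus $\sigma^n\to\sigma$ in $L^2(0,T;C(\mathbb T))$. The same inequality for $u$ gives uniform convergence. By (3), $u^n$ also converges weakly in $H^1(\Omega)$.

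By (22) and a change of variables, statement (5) is
$$\int F(X^n,Z^n)\,J^n\,d\lambda^n\to\int F(X,Z)\,J\,d\lambda\quad\text{in }C([0,T]).$$
The integrands converge uniformly to the continuous function $H=F(X,Z)J$. The functions $t\mapsto\int H\,d\lambda^n$ are equicontinuous and converge pointwise to $\int H\,d\lambda$, so they converge uniformly. This proves (5).

Finally, the products $\varphi(t)F(x,z)$ of continuous functions span a dense subspace of $L^1(\Omega;C(K))$. Since we are dealing with probability measures, the weak-$*$ convergence follows. ∎

### 4.5 Proof of (C)

The map $\zeta\mapsto Z$ preserves the colour, so $\nu$ is carried by $\{c=0\}\cup\{c=1\}$. By (7),
$$\overline{\chi_\pm\omega}=\frac{\alpha_\pm}{\mu_\pm}\,(\sigma+R_\pm\rho_\pm\theta_\pm)=\alpha_\pm u_x+\frac{\alpha_\pm}{\mu_\pm}\,(\sigma-\sigma_\pm).$$
Add the two identities, using $\alpha_++\alpha_-=1$ and $\overline\omega=u_x$. We get
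$$\frac{\alpha_+}{\mu_+}(\sigma-\sigma_+)+\frac{\alpha_-}{\mu_-}(\sigma-\sigma_-)=0,$$
which is the formula for $\sigma$ in (8). Substituting it back gives $\overline{\chi_\pm\omega}=\alpha_\pm u_x+G_\pm$. The rest of (8) is now (23) with $\chi=\chi_\pm$, together with the momentum equation in (6).

If $\nu^0_y=\sum_\pm\alpha^0_\pm(y)\,\delta_{\zeta_\pm(y)}$, then (22) reads
$$\nu_{t,X(t,y)}=\sum_\pm\frac{\alpha^0_\pm(y)\,J(t,y,\zeta_\pm(y))}{\langle J\rangle(t,y)}\ \delta_{Z(t,y,\zeta_\pm(y))}.$$
This measure has at most one atom of each colour. By (7), the weights are $\alpha_\pm$ and the atoms are $(1,\rho_+,\theta_+)$ and $(0,\rho_-,\theta_-)$. The weak-$*$ limits follow from (B). ∎
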